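\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{THE SHAPE OF THE INTERMITTENT PEAKS IN THE PARABOLIC ANDERSON MODEL,\\ WITH AND WITHOUT DRIFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

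\begin{document}
\maketitle

\begin{abstract}
In the parabolic Anderson model with double-exponential potential, the shape of the intermittent peaks is governed by the ground states of the equation $\Delta v+2\rho v\log v=0$ on $\Z$. In 1999, G\"artner and den Hollander proved that the ground state is unique up to translation when $\rho$ is large, and conjectured uniqueness for {\it all} $\rho\in(0,\infty)$. We prove their conjecture. More precisely, the equation has exactly two unimodal solutions up to translation, one centred at a site and one at a bond, and only the first is a ground state. The proof rests on an analytic continuation of the decaying solutions and the argument principle.

This removes the uniqueness hypothesis from the known annealed and quenched descriptions of the peaks. We also determine the peaks which carry the $p$-th moment of the solution in the presence of a drift, in every dimension and for all $p\in(0,\infty)$.
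\end{abstract}

\section{Model and notation}\label{model}

The parabolic Anderson model with drift on $\Z^d$, $d\ge1$, is the Cauchy problem
\begin{equation}\label{PAM}
\frac{\partial u}{\partial t}(t,x)=\kappa\Delta_hu(t,x)+\xi(x)u(t,x),\qquad u(0,\cdot)\equiv1 .
\end{equation}
Here $\kappa>0$, $h\in(-1,1)^d$ and
$$
\Delta_hf(x):=\sum_{i=1}^d\Big[\frac{1+h_i}{2}\big(f(x+e_i)-f(x)\big)+\frac{1-h_i}{2}\big(f(x-e_i)-f(x)\big)\Big].
$$
The potential $\xi$ is a real i.i.d.\ field, with law $\Prob$ and expectation $\langle\cdot\rangle$. We assume that $H(t):=\log\langle e^{t\xi(0)}\rangle$ is finite for $t>0$ and that, for some $\theta\in(0,\infty)$,
\begin{equation}\label{assH}
\lim_{t\to\infty}\frac{H(qt)-qH(t)}{t}=\theta q\log q\qquad\text{for all }q>0 .
\end{equation}
This is the double-exponential class of \cite{GM98}, the basic example being $\Prob(\xi(0)>r)=\exp\{-e^{r/\theta}\}$. By $u$ we mean the Feynman-Kac solution $u(t,x)=\E_x\exp\{\int_0^t\xi(X_s)\,ds\}$, where $X$ is the random walk with generator $\kappa\Delta_h$.

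Set
$$
\kappa_i:=\frac\kappa2\sqrt{1-h_i^2},\qquad \alpha_i:=\frac12\log\frac{1+h_i}{1-h_i},\qquad \rho_i:=\frac{\theta}{\kappa_i},\qquad \beta_{cr}:=\sum_{i=1}^d(\kappa-2\kappa_i).
$$
Let $\nabla_i$ and $\Delta_i$ be the first and the centred second difference in direction $e_i$. With the symmetric operator $\cA:=\sum_i\kappa_i\Delta_i$ we have
\begin{equation}\label{conj}
\kappa\Delta_h=e^{-\alpha\cdot x}\,\cA\,e^{\alpha\cdot x}-\beta_{cr}.
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $\ell^2$, and $|x|$ for the supremum norm of $x\in\Z^d$. The open upper half-plane is $\HH$, and $\log$ is the principal branch.

\section{Main results}\label{main}

The solution to \eqref{PAM} is intermittent: for large $t$ its moments are produced by rare, high peaks. For $d=1$ and bounded potentials, Drewitz \cite{Dr08} studied this effect through the Lyapunov exponents of all moments $p>0$, leaving aside the geometry of the peaks. Our interest is in that geometry. The class \eqref{assH} is the one in which the peaks neither shrink to a point nor spread out \cite{HKM06}, so that they can have a limiting shape on the lattice. Even for $h=0$, the existence of such a shape has depended on a conjecture, which we address first.

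\subsection{The optimal shape}

For $\rho\in(0,\infty)$ consider
\begin{equation}\label{GH}
v(n+1)+v(n-1)-2v(n)+2\rho\,v(n)\log v(n)=0,\qquad n\in\Z .
\end{equation}
By a {\it solution} we mean a positive function which satisfies \eqref{GH} and vanishes at infinity. It is a {\it ground state} if its $\ell^2$-norm is minimal among all solutions. It is {\it unimodal} if it is nondecreasing up to some site and nonincreasing from there on. G\"artner and den Hollander \cite{GH99} showed that the ground state is unique up to translation for large $\rho$, and conjectured the same for every $\rho$.

\begin{thm}\label{unique}
Let $\rho\in(0,\infty)$.
\begin{enumerate}
\item[(a)] Up to translation, \eqref{GH} has exactly two unimodal solutions $v_\rho$ and $\tilde v_\rho$. They satisfy $v_\rho(n)=v_\rho(-n)$ and $\tilde v_\rho(n)=\tilde v_\rho(1-n)$, decrease strictly on $\{n\ge0\}$ and $\{n\ge1\}$ respectively, and decay faster than any exponential.
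\item[(b)] The ground states of \eqref{GH} are exactly the translates of $v_\rho$.
\end{enumerate}
\end{thm}

The difficulty lies in small $\rho$. There \eqref{GH} is close to a differential equation whose Gaussian solution can be translated freely. One has to decide which translates survive on the lattice, and no expansion in powers of $\rho$ is expected to detect this.

Our proof does not expand in $\rho$. Along a decaying solution, the ratio $v(n+1)/v(n)$ is a function of $\log v(n)$. After a linear change of variable, this function turns out to be the Cauchy transform of a probability measure. The two tails of a unimodal solution fit together when a certain holomorphic function $P$ takes the value $1$. We count these points with the argument principle, starting from the behaviour of $P$ at infinity.

The equation enters the model through the variational problem
\begin{equation}\label{chiDef}
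\chi:=\inf\{\cJ(f):f\ge0,\ \|f\|=1\},\qquad \cJ(f):=\sum_{i=1}^d\kappa_i\|\nabla_if\|^2-\theta\sum_{x\in\Z^d}f(x)^2\log f(x)^2 .
\end{equation}

\begin{corollary}\label{tensor}
We have $\chi=\theta\sum_i\log\|v_{\rho_i}\|^2$, and the minimisers in \eqref{chiDef} are exactly the translates of
$$
w(x):=\prod_{i=1}^d\frac{v_{\rho_i}(x_i)}{\|v_{\rho_i}\|}.
$$
\end{corollary}

\subsection{Annealed regime}

For $p>0$ let
$$
d\Prob_{p,t}:=\frac{u(t,0)^p}{\langle u(t,0)^p\rangle}\,d\Prob .
$$
By the ergodic theorem, this describes the medium around a site chosen from a very large box with probability proportional to $u(t,\cdot)^p$. It is therefore the natural law for the peaks which carry the $p$-th moment. Define
\begin{equation}\label{profiles}
V(x):=\theta+\theta\log w(x)^2,\qquad \varphi(x):=e^{-\alpha\cdot x}w(x).
\end{equation}

\begin{thm}\label{annealed}
Assume \eqref{assH}, and let $d\ge1$, $\kappa>0$, $h\in(-1,1)^d$ and $p\in(0,\infty)$. As $t\to\infty$,
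\begin{equation}\label{moments}
\frac1t\log\langle u(t,0)^p\rangle^{1/p}=\frac{H(pt)}{pt}-\beta_{cr}-\chi+o(1).
\end{equation}
Under $\Prob_{p,t}$ we have, in the sense of finite-dimensional distributions,
\begin{equation}\label{limitShape}
\Big(\xi(x)-\frac{H(pt)}{pt},\ \frac{u(t,x)}{u(t,0)}\Big)_{x\in\Z^d}\ \Longrightarrow\ \Big(V(Z+x),\ \frac{\varphi(Z+x)}{\varphi(Z)}\Big)_{x\in\Z^d},
\end{equation}
where $Z$ takes the value $z\in\Z^d$ with probability $\varphi(z)^p/\sum_y\varphi(y)^p$.
\end{thm}

Thus all moments are carried by peaks of the same shape, and only their height depends on $p$. The drift leaves the peak of the potential symmetric, changing only the parameters $\rho_i$, whereas it skews the peak of the solution.

\begin{corollary}\label{correl}
For all $x,y\in\Z^d$,
$$
\lim_{t\to\infty}\frac{\langle u(t,x)u(t,y)\rangle}{\langle u(t,0)^2\rangle}=\frac{1}{\|\varphi\|^2}\sum_{z\in\Z^d}\varphi(x+z)\varphi(y+z).
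$$
\end{corollary}

\subsection{Quenched regime}

In this subsection $h=0$, $\kappa=2$ and $\theta=\rho$, so that $\kappa\Delta_h=\cA$ is the usual lattice Laplacian. Let $\tilde u$ solve the equation in \eqref{PAM} with $\tilde u(0,\cdot)=\mathbf 1_0$. Biskup, K\"onig and dos Santos \cite{BKS18} impose the following tail conditions:
\begin{itemize}
\item $\xi(0)$ is unbounded above, and $r\mapsto\log\log(1/\Prob(\xi(0)>r))$ is differentiable with derivative tending to $1/\rho$;
\item $\int_0^\infty\Prob(\xi(0)<-e^s)^{1/d}\,ds<\infty$.
\end{itemize}
In their Section 2.5 they obtain the limit \eqref{quenchedLimit} below under one further assumption. Among the potentials $W$ with $\sum_xe^{W(x)/\rho}\le1$ and a maximum at the origin, only one should maximise the principal eigenvalue of $\cA+W$. The limit is then the $\ell^1$-normalised principal eigenfunction of that potential.

\begin{corollary}\label{quenched}
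This assumption holds for every $\rho\in(0,\infty)$ and $d\ge1$, with $W=\rho\log w^2$. Hence, under the above tail conditions, there is a process $(Z_t)$ depending only on $\xi$ such that
\begin{equation}\label{quenchedLimit}
\sum_{x\in\Z^d}\Big|\frac{\tilde u(t,Z_t+x)}{\sum_y\tilde u(t,y)}-\frac{w(x)}{\sum_yw(y)}\Big|\longrightarrow0\quad\text{in probability as }t\to\infty .
\end{equation}
\end{corollary}

The same uniqueness statement is the shape hypothesis in the geometric characterisation of intermittency by G\"artner, K\"onig and Molchanov \cite{GKM07}. We make no claim about the quenched regime for $h\ne0$.

\subsection{Related work}

The problem \eqref{chiDef} goes back to G\"artner and Molchanov \cite{GM98}, who proved \eqref{moments} for $h=0$ and integer $p$. The closest earlier work is \cite{GH99}. It reduces \eqref{chiDef} to \eqref{GH}, proves uniqueness for large $\rho$, and derives the correlation formula of Corollary \ref{correl} for $h=0$ on the assumption of uniqueness. Lemmas \ref{compact} and \ref{ground} and the passage to $d$ dimensions are in substance contained there, and we include short proofs for completeness. The conjecture is recorded as open in \cite{BKS18}, and we know of no later result covering all $\rho$. For a survey see \cite{Ko16}. A statement about the tilted law of the potential, in the spirit of \eqref{limitShape}, was obtained in \cite{GK09} for almost bounded potentials without drift.

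The competition between site-centred and bond-centred solutions is known for discrete nonlinear Schr\"odinger equations as the Peierls-Nabarro barrier, see \cite{JW16}. In dynamical terms it is a splitting of separatrices. The use of complex variables for such questions goes back to Ushiki \cite{Us80} and Lazutkin, see \cite{Ge99}. Our inversion argument in Proposition \ref{construct} is borrowed from the theory of subordination in free probability \cite{Bi97,BB07}. Lemma \ref{CT} is an estimate of Combes-Thomas type \cite{CT73}.

\subsection{Outline}

Section \ref{aux} collects facts on \eqref{chiDef} and constructs the Cauchy transform mentioned above. Section \ref{proofsShape} contains the counting argument and the proofs of Theorem \ref{unique} and Corollaries \ref{tensor} and \ref{quenched}. Section \ref{auxAnnealed} prepares the annealed analysis, which is carried out in Section \ref{proofsAnnealed}.

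\section{Auxiliary results}\label{aux}

Throughout Sections \ref{aux} and \ref{proofsShape} we put $\eps:=2\rho$. For a solution $v$ we set $z_n:=2-\eps\log v(n)$, so that \eqref{GH} reads
\begin{equation}\label{rec}
v(n+1)+v(n-1)=z_n\,v(n).
\end{equation}
In particular, a solution is determined by its values at two neighbouring sites.

\subsection{The variational problem}

The next lemma holds for arbitrary positive $\kappa_i$ and $\theta$.

\begin{lem}\label{compact}
Every minimising sequence for \eqref{chiDef} has a subsequence which, after translations, converges in $\ell^2$ to a minimiser.
\end{lem}

\begin{proof}
Translate $f_n$ so that it is maximal at $0$. Since $\cJ(f_n)\ge-\theta\log f_n(0)^2$, a subsequence converges pointwise to some $f$ with $m:=\|f\|^2\in(0,1]$. By scaling, $\cJ(g)\ge s\chi-\theta s\log s$ whenever $g\ge0$ and $\|g\|^2=s\le1$. For a box $Q$, the difference between $\cJ(f_n\mathbf 1_Q)+\cJ(f_n\mathbf 1_{Q^c})$ and $\cJ(f_n)$ is at most a constant times the mass of $f_n^2$ on the edges leaving $Q$. Letting $n\to\infty$ and then $Q\uparrow\Z^d$ gives
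$$
\chi\ge\chi-\theta\big(m\log m+(1-m)\log(1-m)\big).
$$
Hence $m=1$ and the convergence is in $\ell^2$. By Fatou's lemma, $f$ is a minimiser.
\end{proof}

\begin{lem}\label{ground}
Let $d=1$, $\kappa_1=1$ and $\theta=\rho$. The ground states of \eqref{GH} are exactly the functions $e^{\chi/2\rho}f$ with $f$ a minimiser in \eqref{chiDef}. Every ground state $v$ is unimodal and satisfies
\begin{equation}\label{hess}
\sum_n\eta_n\big[(z_n-\eps)\eta_n-\eta_{n+1}-\eta_{n-1}\big]\ge0
\end{equation}
for all finitely supported $\eta$ with $(\eta,v)=0$.
\end{lem}

\begin{proof}
The functional
$$
\mathcal K(f):=\|\nabla f\|^2-\rho\sum f^2\log f^2+\|f\|^2\big(\rho\log\|f\|^2-\chi\big)
$$
is nonnegative and homogeneous of degree two, and it vanishes at the multiples of a minimiser $f$. Suppose $f$ vanished next to a site where it is positive. Raising that value to $s>0$ would change $\mathcal K$ by $-Cs+O(s^2\log(1/s))$ with $C>0$, which is impossible. So $f>0$. The first variation of $\mathcal K$ at $v:=e^{\chi/2\rho}f$ gives \eqref{GH}, and the second variation gives \eqref{hess}. Conversely, multiplying \eqref{GH} by $v$ and summing shows that any solution in $\ell^2$ has $\cJ(v/\|v\|)=\rho\log\|v\|^2$. This proves the first assertion.

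Let $f$ be maximal at $0$, and let $f^*$ arise from $f$ by putting the values on $\{n\ge0\}$ in decreasing order. Each gap between consecutive values of $f^*$ there is covered by a step of $f$. The square of a step is at least the sum of the squares of the gaps it covers. Hence $\cJ(f^*)\le\cJ(f)$, and $f^*$ is a minimiser too. It agrees with $f$ on $\{n\le0\}$, so $f^*=f$ by \eqref{rec}. The same argument applies to the left of $0$.
\end{proof}

\subsection{The decaying solution}

We look for a function $S$ such that $v(n+1)/v(n)=S(z_n)$ in the right tail of a solution. Given $S$, put
\begin{equation}\label{FBT}
F(z):=z-S(z),\qquad B(z):=z-\eps\log F(z),\qquad T(z):=S(z)-\eps S'(z).
\end{equation}
By \eqref{rec} we would have $v(n-1)/v(n)=F(z_n)$ and $z_{n-1}=B(z_n)$. This leads to the functional equation $S\circ B=1/F$. Note that
\begin{equation}\label{FBprime}
F(z)B'(z)=F(z)-\eps F'(z)=z-\eps-T(z).
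\end{equation}

\begin{prop}\label{construct}
There is a probability measure $\mu$ on $\R$, with support bounded above, such that $S(z):=\int(z-x)^{-1}\mu(dx)$ has the following properties.
\begin{enumerate}
\item[(a)] On $\HH$ we have $|S|\le1/\eps$ and $\im T\le0$.
\item[(b)] For $\zeta\in\HH\cup\R$, the equation $B(z)=\zeta$ has at most one solution $z\in\HH$, and $\re B'(z)>0$ at such a solution.
\item[(c)] For $\zeta\in\HH$ this solution exists. It defines a holomorphic function $G$ with $G(\zeta)\sim\zeta$ as $\zeta\to\infty$, and
\begin{equation}\label{funcEq}
S(\zeta)=\frac1{F(G(\zeta))},\qquad G(\zeta)=\zeta-\eps\log S(\zeta),\qquad \frac1{T(\zeta)}=G(\zeta)-\eps-T(G(\zeta)).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=L(\eps)$ be large. Let $\mathcal S$ be the set of holomorphic functions $S$ on $\C\setminus(-\infty,L]$ which are real on $(L,\infty)$ and satisfy $\im S\le0$ on $\HH$ as well as (a). It contains $0$. We define a map $S\mapsto\hat S$ on $\mathcal S$ and find a fixed point.

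$(i)$ Let $S\in\mathcal S$. Then $\im F(z)\ge\im z$ on $\HH$. The solutions of $B(z)=\zeta$ are the fixed points of
$$
z\mapsto\zeta+\eps\log F(z).
$$
For $\zeta\in\HH\cup\R$ this maps $\HH$ into a horizontal strip in $\HH$. By the Schwarz-Pick lemma there is at most one fixed point, and $|\eps F'/F|<1$ there. This gives (b).

For $\zeta\in\HH$ and large $r$, the map sends the compact convex set $\{\im z\ge\im\zeta,\ |z-\zeta|\le r\}$ into itself, because $\im\zeta\le|F(z)|\le|z|+1/\eps$ on this set. So a fixed point $G(\zeta)$ exists. It is holomorphic in $\zeta$ by (b) and the inverse function theorem. Put $\hat S:=1/(F\circ G)$.

$(ii)$ We check that $\hat S\in\mathcal S$. Clearly $\im\hat S<0$. At $z=G(\zeta)$,
$$
\im z\ge\eps\arg F(z)\ge\eps\,\frac{\im F(z)}{|F(z)|}\ge\eps\,\frac{\im z}{|F(z)|},
$$
whence $|\hat S|\le1/\eps$. Differentiating $\hat S(B(z))=1/F(z)$ and using \eqref{FBprime}, we find for $\hat T:=\hat S-\eps\hat S'$ that
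$$
1/\hat T(\zeta)=F(z)B'(z)=z-\eps-T(z).
$$
So $\im\hat T<0$. On $[L+1,\infty)$ we have $F\ge L-1/\eps$, and $|S'|\le1/\eps$ by Cauchy's estimate. For large $L$ this gives $B'>0$ there and $B(L+1)<L$. The local inverses of $B$ send points of $\HH$ into $\HH$, and so agree with $G$ by (b). Thus $\hat S$ extends across $(L,\infty)$ with real values.

$(iii)$ Let $M:=\max(1/\eps,4\eps,2)$, and let $\|\cdot\|_M$ be the supremum norm on $\HH_M:=\{\im z\ge M\}$. By Vitali's theorem, $\mathcal S$ is complete for this norm. Both $F$ and $G$ preserve $\HH_M$, and $|F'|\le2$ there. For $S_1,S_2\in\mathcal S$ and $\zeta\in\HH_M$, the quantity $\delta:=|F_1(G_1(\zeta))-F_2(G_2(\zeta))|$ satisfies
$$
\delta\le2|G_1(\zeta)-G_2(\zeta)|+\|S_1-S_2\|_M\le\frac{2\eps}{M}\delta+\|S_1-S_2\|_M .
$$
Hence $\|\hat S_1-\hat S_2\|_M\le2M^{-2}\|S_1-S_2\|_M$, and there is $S\in\mathcal S$ with $\hat S=S$.

For this $S$ we have \eqref{funcEq}. Since $\eps\le|F(G)|\le|G|+1/\eps$, it follows that $G(\zeta)\sim\zeta$ and $S(\zeta)\sim1/\zeta$ as $\zeta\to\infty$ in $\HH$. By Nevanlinna's theorem, $S$ is the Cauchy transform of a probability measure. By Stieltjes inversion, this measure does not charge $(L,\infty)$.
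\end{proof}

From now on $S$ is this function. Define
$$
a:=\max\operatorname{supp}\mu,\qquad b:=\inf\{x>a:F(x)>0\}.
$$
Then $F$ is holomorphic on $\C\setminus(-\infty,a]$ and $B$ is holomorphic on $\C\setminus(-\infty,b]$. Both commute with complex conjugation. On $(a,\infty)$ the functions $S$ and $|S'|$ are positive and strictly decreasing, and $F$ is strictly increasing and concave. Hence on $(b,\infty)$ we have $B''>0$ and $B'<1$, and $B'(x)\to1$ as $x\to\infty$.

\begin{lem}\label{realAxis}
There is $c>b$ with $B'(c)=0$, and $B(c)=a$. The function $G$ extends continuously to $[a,\infty)$ as the inverse of $B|_{[c,\infty)}$. Furthermore, $F>1$ on $[c,\infty)$ and $0<S<1$ on $[a,\infty)$.
\end{lem}

\begin{proof}
Let $c:=\inf\{x>b:B'(x)>0\}$. As in step $(ii)$ above, the inverse of $B|_{(c,\infty)}$ continues $G$. So $S$ extends with real values across $(B(c+),\infty)$, whence $a\le B(c+)$. Differentiating $S(B(x))=1/F(x)$ gives
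\begin{equation}\label{derivId}
|S'(B(x))|\,B'(x)=\frac{1+|S'(x)|}{F(x)^2},\qquad x>c .
\end{equation}

Suppose that $c=b$. Then $F(b+)>0$, for otherwise $B(b+)=+\infty$ although $B$ is increasing. Therefore $b=a$. From $B'>0$ we get $F'<F/\eps$, so that $s:=|S'(a+)|$ is finite. From $a\le B(a+)$ we get $F(a+)\le1$. Letting $x\downarrow a$ in \eqref{derivId} now yields $s\ge1+s$, a contradiction.

Thus $c>b$ and $B'(c)=0$. By \eqref{derivId}, $|S'(y)|\to\infty$ as $y\downarrow B(c)$, which forces $B(c)=a$. Since $B(c)=a<c$, we have $F(c)>1$. The bounds on $S$ follow from $S=1/(F\circ G)$. Continuity of $G$ at $a$ from within $\HH$ is seen in the following coordinate.
\end{proof}

As $B''(c)>0$, there is a local coordinate $s\mapsto z(s)$, real for real $s$, with
\begin{equation}\label{coord}
z(0)=c,\qquad z'(0)>0,\qquad B(z(s))=a+s^2 .
\end{equation}
By Proposition \ref{construct} (b) we have $G(a+s^2)=z(s)$ for small $s$ in the first quadrant. By reflection, therefore,
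\begin{equation}\label{Snear}
S(a+s^2)=f(s):=1/F(z(s))\qquad\text{for small $s$ with }\re s>0 .
\end{equation}

For real $x\le b$, the symbols $S(x),F(x),B(x),T(x),G(x)$ will always denote boundary values from $\HH$.

\begin{lem}\label{cut}
The equation $B(z)=x\in\R$ has a solution $z\in\HH$ if and only if $x<a$. The functions $G$ and $S$ continue holomorphically from $\HH$ across $(-\infty,a)$. On this interval \eqref{funcEq} holds, and
$$
0<\im G<\eps\pi,\qquad \re G'>0,\qquad \im S<0,\qquad \im T<0 .
$$
Moreover, $x\mapsto e^{-x/\eps}\im S(x)$ is strictly increasing on $(-\infty,a)$.
\end{lem}

\begin{proof}
Let $J$ be the set of real $x$ for which there is a solution in $\HH$. By Proposition \ref{construct} (b), $J$ is open, and near each of its points a local inverse of $B$ continues $G$. Hence $J\subset(-\infty,a)$, because $G$ is real on $[a,\infty)$. The relations \eqref{funcEq} hold on $J$, and together with Proposition \ref{construct} (a), (b) they give the four inequalities there. Also
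$$
\frac{d}{dx}\big(e^{-x/\eps}S(x)\big)=-\frac1\eps e^{-x/\eps}T(x)
$$
has positive imaginary part on $J$.

By \eqref{coord}, $J$ has a component $(x_0,a)$. Suppose $x_0>-\infty$. The monotonicity just shown keeps $\im S$ away from $0$ as $x\downarrow x_0$. Since $|S|\le1/\eps$, the point $G(x)=x-\eps\log S(x)$ stays in a compact subset of $\HH$. Then $x_0\in J$, a contradiction.
\end{proof}

\section{Proofs for the optimal shape}\label{proofsShape}

By Lemma \ref{cut}, the curve $\Gamma:=G((-\infty,a))$ is the graph of a positive bounded function on $(-\infty,c)$, and it ends at $c$. It is the set where $\im B$ vanishes in $\HH$. Above $\Gamma$ we have $\im B>0$, and $\im B$ changes sign across $\Gamma$. Thus
$$
D_+:=\{z\in\HH:\im B(z)<0\}
$$
is the region between $(-\infty,c)$ and $\Gamma$. Let $D$ be the union of $D_+$, its mirror image, and the interval $(b,c)$. Since $B>a$ on $(b,c)$, the function
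\begin{equation}\label{Pdef}
P(z):=F(z)F(B(z))
\end{equation}
is holomorphic on $D$. It commutes with conjugation. The arguments of its two factors have opposite signs, so
\begin{equation}\label{BB}
B(B(z))=z-\eps\log P(z)\qquad\text{if }z\in D\text{ and }B(z)\notin(-\infty,b].
\end{equation}
For real $\ell\ge1$, let $N(\ell)$ be the number of zeros of $P-\ell$ in $D$, counted with multiplicity. Our aim is to show $N(1)\le2$. The boundary values of $P$ will be expressed through
\begin{equation}\label{Phi}
\Phi(x):=x-2\re S(x)=\overline{F(x)}-S(x),\qquad x\le a .
\end{equation}
This function is continuous, real-analytic on $(-\infty,a)$, and negative near $-\infty$.

\begin{lem}\label{boundary}
The function $P$ extends continuously from $D_+$ to its closure, and $\re P(z)\to+\infty$ as $z\to\infty$. For $x\le a$,
\begin{equation}\label{PonGamma}
P(G(x))=1+\Phi(x)/S(x).
\end{equation}
If $z\in\partial D_+\setminus(b,c)$ and $P(z)\in[1,\infty)$, then one of the following holds:
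\begin{enumerate}
\item[(a)] $P(z)=1$, and $z\in\{x,G(x)\}$ for some $x\le a$ with $\Phi(x)=0$;
\item[(b)] $z=c$ and $\Phi(a)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $F$ is continuous on $\HH\cup\R$ and can vanish only at $b$. This gives the continuity of $P$, except at $b$ when $F(b)=0$. In that case $P(z)\to0$ as $z\to b$, because $|F(B(z))|=O(\log(1/|F(z)|))$. At infinity $P(z)\sim z^2$, while $\im z$ is bounded. We now go through the boundary.

$(i)$ As $z\to G(x)$ in $D_+$, the point $B(z)$ tends to $x$ from below. So $P(G(x))=\overline{F(x)}/S(x)$, which is \eqref{PonGamma}. For $x<a$ the number $S(x)$ is not real, so $P(G(x))$ is real only if $\Phi(x)=0$. For $x=a$ we have $G(a)=c$ and $S(a)>0$.

$(ii)$ Let $z=x<a$, and put $\zeta:=\overline{B(x)}=x-\eps\log\overline{F(x)}\in\HH$. Then
\begin{equation}\label{PonCut}
\overline{P(x)}=\overline{F(x)}\,F(\zeta).
\end{equation}
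If $P(x)>0$, then $x':=B(\zeta)$ is real. By Lemma \ref{cut}, $x'<a$ and $\zeta=G(x')$. Computing $e^{-\zeta/\eps}$ in two ways gives
$$
e^{-x/\eps}\,\overline{F(x)}=e^{-x'/\eps}S(x').
$$
Now $\im\overline{F(x)}=\im S(x)$, so the monotonicity in Lemma \ref{cut} forces $x'=x$. Hence $\overline{F(x)}=S(x)$, that is, $\Phi(x)=0$ and $P(x)=1$.

$(iii)$ If $a\le x<b$, then $F(x)<0$ and $\im B(x)=-\eps\pi$. So $P(x)$ is not real.

$(iv)$ There remains $z=b$ with $F(b)>0$, in which case $b=a$. As $B$ decreases on $[a,c]$, we have $B(a)>a$. Since $a$ is the minimum of $B$ on $(b,\infty)$,
$$
\eps\log P(a)=a-B(B(a))\le0,
$$
with equality only if $B(a)=c=G(a)$. By \eqref{FBT} and \eqref{funcEq}, this means $F(a)=S(a)$, that is, $\Phi(a)=0$.
\end{proof}

We also need the form of $P$ near $c$. In the coordinate \eqref{coord}, $D$ corresponds to $\re s<0$. There \eqref{Snear} gives $S(B(z(s)))=f(-s)$, so that
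\begin{equation}\label{Pnear}
P(z(s))=1+\frac{\Psi(s)}{f(s)},\qquad \Psi(s):=a+s^2-f(s)-f(-s).
\end{equation}
The function $\Psi$ is even and holomorphic near $0$, and $\Psi(iy)=\Phi(a-y^2)$ for real $y$. In particular, $P$ continues holomorphically to a neighbourhood of $c$, with $P'(c)=F'(c)\Phi(a)$.

\begin{lem}\label{count}
We have $N(\ell)\le2$ for $\ell>\max(1,P(c))$, and $N(\ell)\le3$ for $1<\ell<P(c)$. If $\Phi<0$ on $(-\infty,a]$, then $N(1)\le2$.
\end{lem}

\begin{proof}
We start with large $\ell$. Choose $r>|a|$ so large that $\re P>1$ on the part of $\overline{D_+}$ with $\re z\le-r$, and that this part contains no point as in Lemma \ref{boundary} (a). Then $\im P$ has no zero, and hence a constant sign, on each of its lower and upper boundary curves. Let $\ell$ exceed the maximum of $|P|$ on $\overline{D_+}\cap\{\re z\ge-r\}$, and take $r'>r$ with $\re P>\ell$ for $\re z\le-r'$.

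All zeros of $P-\ell$ in $D$ lie in $D_+\cap\{-r'<\re z<-r\}$ or in its mirror image. The boundary of this region consists of four arcs. On each of them $P-\ell$ stays in an open half-plane bounded by one of the axes. The argument of $P-\ell$ therefore increases by less than $4\pi$ along the boundary, and the region contains at most one zero. Thus $N(\ell)\le2$.

Suppose $\ell_0\ge1$ is not a value of $P$ on $\partial D_+\setminus(b,c)$. For $\ell$ near $\ell_0$ the zeros of $P-\ell$ then stay in a compact subset of $D$, so $N$ is constant near $\ell_0$ by Rouch\'e's theorem. By Lemma \ref{boundary}, this applies to every $\ell_0>1$ other than $P(c)$. It also applies to $\ell_0=1$ if $\Phi<0$ on $(-\infty,a]$.

Finally let $P(c)>1$. Then $\Phi(a)>0$, so $P'(c)\ne0$. For $\ell$ near $P(c)$, a small disc around $c$ contains at most one zero, and the number of zeros in $D$ outside this disc is constant. So $N$ changes by at most one at $P(c)$.
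\end{proof}

The following proposition is the main step. We use an elementary fact. If $g$ is holomorphic with $g(\zeta)\sim C\zeta^m$ at $0$, and $\omega$ is a unit vector with $C\omega^m>0$, then $g(\zeta)=\delta$ has solutions $\zeta\to0$ with $\zeta/|\zeta|\to\omega$ as $\delta\downarrow0$.

\begin{prop}\label{negative}
We have $\Phi<0$ on $(-\infty,a]$.
\end{prop}

\begin{proof}
$(i)$ Suppose that $\Phi$ has a zero in $(-\infty,a)$, and let $x_0$ be the smallest one. Then
$$
\Phi(x)\sim-\gamma(x_0-x)^m\quad\text{as }x\to x_0,\qquad\text{with }\gamma>0,\ m\ge1 .
$$
We show that $P-\ell$ has zeros in $D_+$ near both $G(x_0)$ and $x_0$ when $\ell>1$ is close to $1$.

Near $G(x_0)$, the points of $D_+$ are the $G(\zeta)$ with $\im\zeta<0$, where $G$ is continued as in Lemma \ref{cut}. The function $P(G(\zeta))=F(G(\zeta))F(\zeta)$ continues holomorphically from the lower half-plane to a neighbourhood of $x_0$. By \eqref{PonGamma},
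$$
P(G(\zeta))-1\sim C_1(x_0-\zeta)^m,\qquad C_1:=-\gamma/S(x_0),\qquad \arg C_1\in(-\pi,0).
$$
So there is a zero of $P(G(\zeta))-\ell$ with $\arg(x_0-\zeta)$ close to $-(\arg C_1)/m\in(0,\pi)$. It has $\im\zeta<0$, as required.

Near $x_0$, the function $P$ continues holomorphically from $\HH$ across the real axis, since $\im B(x_0)<0$. By \eqref{PonCut} and \eqref{Phi}, for real $x$ the number $\overline{P(x)}$ is the value of
$$
\beta\mapsto\beta\,F(x-\eps\log\beta)
$$
at $\beta=S(x)+\Phi(x)$. At $\beta=S(x)$ this function equals $1$. Its derivative there is $(F-\eps F')(G(x))=1/T(x)$, by \eqref{FBprime} and \eqref{funcEq}. Hence
$$
P(z)-1\sim C_2(x_0-z)^m,\qquad C_2:=-\gamma/\overline{T(x_0)},\qquad \arg C_2\in(0,\pi).
$$
So there is a zero of $P-\ell$ with $\arg(x_0-z)$ close to $-(\arg C_2)/m\in(-\pi,0)$. It lies in $\HH$, hence in $D_+$.

Together with their mirror images, these two zeros give $N(\ell)\ge4$. This contradicts Lemma \ref{count}. Thus $\Phi<0$ on $(-\infty,a)$, and $\Phi(a)\le0$.

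$(ii)$ Suppose that $\Phi(a)=0$. Then $P(c)=1$, so $N(\ell)\le2$ for all $\ell>1$. Also $F(a)=S(a)>0$, so $b=a$. Write $s=ire^{i\vartheta}$, so that $\re s<0$ corresponds to $0<\vartheta<\pi$. The even function $\Psi$ vanishes at $0$ and is negative nearby on the imaginary axis. Hence
$$
\Psi(s)\sim-\gamma r^{2j}e^{2ij\vartheta}\qquad\text{with }\gamma>0,\ j\ge1 .
$$
By \eqref{Pnear}, the direction $\vartheta=\pi/(2j)$ yields a zero of $P-\ell$ in $D$ near $c$, for $\ell>1$ close to $1$.

For small $s$ with $\re s<0$, the point $y:=a+s^2=B(z(s))$ also lies in $D$. Applying \eqref{BB} to $y$ and to $z(s)$, we obtain
$$
\eps\log P(y)=B(z(s))-B\big(z(s)-\eps\log P(z(s))\big).
$$
The right-hand side is holomorphic in $s$ near $0$. As $\log P(z(s))=O(s^2)$, it is asymptotic to $\eps B'(z(s))\log P(z(s))$, hence to a positive multiple of
$$
s\Psi(s)\sim-i\gamma r^{2j+1}e^{i(2j+1)\vartheta}.
$$
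This is positive for $\vartheta=\pi/(4j+2)$, where $s^2$ is not real. So $P-\ell$ has a non-real zero near $a$, and its conjugate is another. Altogether $N(\ell)\ge3$, a contradiction.
\end{proof}

\begin{corollary}\label{twoPoints}
The equation $x=2S(x)$ has a unique solution $x_1$ in $[a,\infty)$, and $F(x)=1$ has a unique solution $x_2$ there. We have $b<x_1<x_2<c$. Furthermore,
$$
P<1\ \text{ on }(x_2,c)\qquad\text{and}\qquad B'(x_2)<-1 .
$$
\end{corollary}

\begin{proof}
The function $x-2S(x)$ increases strictly to $\infty$ and equals $\Phi(a)<0$ at $a$. This gives $x_1>a$. Since $F(x_1)=S(x_1)\in(0,1)$ and $F(c)>1$, we obtain $x_2$ and the stated order.

Next, $B(x_1)=x_1-\eps\log S(x_1)=G(x_1)$, so $P(x_1)=1$ by \eqref{funcEq}. Also $B(x_2)=x_2$, so $P(x_2)=1$. By Lemma \ref{count} and Proposition \ref{negative}, $P-1$ has no other zeros in $D$, and these two are simple. As $P(c)<1$ by \eqref{PonGamma}, we get $P<1$ on $(x_2,c)$ and $P'(x_2)<0$. Finally, \eqref{BB} gives $\eps P'(x_2)=1-B'(x_2)^2$, and $B'(x_2)<0$ because $x_2<c$.
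\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{unique}}]
$(i)$ {\it Existence.} For $x\ge a$, define $z_k:=G^k(x)$ and $v(k):=e^{(2-z_k)/\eps}$, $k\ge0$, where $G^k$ is the $k$-th iterate. By \eqref{funcEq}, $v(k+1)/v(k)=S(z_k)$, and \eqref{rec} holds for $k\ge1$. Since $S\le S(a)<1$ on $[a,\infty)$, the sequence $v$ decreases strictly to $0$. Then $z_k\to\infty$ and $S(z_k)\to0$, so the decay is faster than exponential.

Starting from $x_1$ and reflecting in the initial site gives a solution $v_\rho$, because $2S(x_1)=x_1$. Starting from $x_2$ at site $1$ and reflecting in the point $1/2$ gives a solution $\tilde v_\rho$, because $1+S(x_2)=x_2$.

$(ii)$ {\it The right tail of a solution.} Let $v$ be any solution. Call $n$ {\it regular} if $z_n\ge a$ and $v(n+1)/v(n)=S(z_n)$. Then $v$ agrees on $[n,\infty)$ with the sequence from $(i)$, and all later sites are regular.

All large $n$ are regular. Indeed, let $\delta_k$, $k\ge n$, be the difference between $v$ and the sequence from $(i)$ started at site $n$ from $z_n$. The function $y(2-\eps\log y)$ has derivative larger than $2$ for small $y>0$. Hence $\delta_{k+1}+\delta_{k-1}=q_k\delta_k$ for $k>n$, with $q_k>2$. As $\delta_n=0$ and $\delta_k\to0$, the maximum principle gives $\delta\equiv0$.

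Not all sites are regular, since $v$ is not monotone. Let $n$ be the first regular site. Then $v(n-1)/v(n)=F(z_n)$ and $z_{n-1}=B(z_n)$. If $z_n\ge c$, then $n-1$ would be regular by Lemma \ref{realAxis}. So $z_n<c$, and there are three cases.

If $z_n=x_2$, then $z_{n-1}=x_2$ too, and $v$ is a translate of $\tilde v_\rho$.

If $z_n<x_2$, then $F(z_n)<1$. So $v$ has a strict local maximum at $m:=n$, with $z_m\ge a$ and
\begin{equation}\label{caseI}
\frac{v(m+1)}{v(m)}=S(z_m).
\end{equation}

If $x_2<z_n<c$, put $m:=n-1$. Then $z_m>a$ and $v(m+1)/v(m)=1/F(z_n)$. This ratio lies in $(S(z_m),1)$, because $1<F(z_n)<F(G(z_m))$. By Corollary \ref{twoPoints} we have $P(z_n)<1$, that is, $F(z_m)<1/F(z_n)$. Therefore $v(m-1)/v(m)=z_m-1/F(z_n)<S(z_m)$. So again $v$ has a strict local maximum at $m$, and now
\begin{equation}\label{caseII}
\frac{v(m-1)}{v(m)}<S(z_m)<\frac{v(m+1)}{v(m)}.
\end{equation}

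$(iii)$ {\it Proof of (a).} Let $v$ be unimodal and not a translate of $\tilde v_\rho$. Apply $(ii)$ to $v$ and to its reflection. There is only one strict local maximum $m$. At this site, one of \eqref{caseI}, \eqref{caseII} holds, and so does one of their mirror images. The only consistent combination is
$$
\frac{v(m+1)}{v(m)}=\frac{v(m-1)}{v(m)}=S(z_m).
$$
By \eqref{rec}, $z_m=2S(z_m)$. So $z_m=x_1$, and $v$ is a translate of $v_\rho$.

$(iv)$ {\it Proof of (b).} By Lemmas \ref{compact} and \ref{ground}, ground states exist and are unimodal. It remains to show that $\tilde v_\rho$ violates \eqref{hess}. For this solution $z_1=x_2$ and $z_{n+1}=G(z_n)$, $n\ge1$. Define
$$
\eta_1:=1,\qquad \eta_{n+1}:=T(z_n)\eta_n,\qquad \eta_{1-n}:=-\eta_n\qquad(n\ge1).
$$
Since $T(x)=O(1/x)$ as $x\to\infty$, we have $\sum_n(1+|z_n|)\eta_n^2<\infty$. By the last relation in \eqref{funcEq}, the bracket in \eqref{hess} vanishes for $n\notin\{0,1\}$. By \eqref{FBprime} and Corollary \ref{twoPoints}, the sum in \eqref{hess} therefore equals
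$$
2\big(x_2-\eps-T(x_2)+1\big)=2\big(B'(x_2)+1\big)<0 .
$$
It stays negative when $\eta$ is truncated symmetrically and far enough out. The truncations are orthogonal to $\tilde v_\rho$ by antisymmetry. Hence $\tilde v_\rho$ is not a ground state.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{tensor}}]
For $d=1$ this follows from Lemma \ref{ground} and Theorem \ref{unique}, after dividing $\cJ$ by $\kappa_1$. In general, let $f\ge0$ be a unit vector with $\cJ(f)<\infty$, and let $Y$ have law $f^2$. In terms of Shannon entropies,
\begin{equation}\label{Han}
-\sum f^2\log f^2=\sum_i\Ent(Y_i\mid Y_j,\,j<i)\ge\sum_i\Ent(Y_i\mid Y_j,\,j\ne i).
\end{equation}
Applying the one-dimensional result on every line parallel to $e_i$ gives
\begin{equation}\label{lines}
\kappa_i\|\nabla_if\|^2+\theta\Ent(Y_i\mid Y_j,\,j\ne i)\ge\theta\log\|v_{\rho_i}\|^2 .
\end{equation}
Hence $\cJ(f)\ge\theta\sum_i\log\|v_{\rho_i}\|^2=\cJ(w)$. Equality in \eqref{Han} means that, for each $i$, the variable $Y_i$ is independent of $(Y_j)_{j>i}$ given $(Y_j)_{j<i}$. By induction on $i$, the coordinates are then independent. Equality in \eqref{lines} identifies their laws up to translation.
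\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{quenched}}]
Let $\sum e^{W/\rho}\le1$, and let $\psi\ge0$ be the normalised principal eigenfunction of $\cA+W$. By Jensen's inequality, $\sum\psi^2W\le\rho\sum\psi^2\log\psi^2$, with equality only if $e^{W/\rho}=\psi^2$. So the principal eigenvalue is at most $-\cJ(\psi)\le-\chi$. By Corollary \ref{tensor}, equality holds exactly for the translates of $\rho\log w^2$. This potential has its only maximum at $0$, and its principal eigenfunction is $w$. Now \eqref{quenchedLimit} is the theorem of \cite{BKS18} quoted above.
\end{proof}

\section{Auxiliary results particular to the annealed regime}\label{auxAnnealed}

Fix $p>0$ and put $\tau:=pt$, $W:=\xi-H(\tau)/\tau$ and $\bar\alpha:=\sum_i|\alpha_i|$. By \eqref{conj}, $u(t,x)^p=e^{H(\tau)-\tau\beta_{cr}}U(x)^p$, where
\begin{equation}\label{Udef}
U(x):=e^{\beta_{cr}t}\,\E_x\exp\Big\{\int_0^tW(X_s)\,ds\Big\}=\sum_ye^{\alpha\cdot(y-x)}e^{t(\cA+W)}(x,y).
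\end{equation}
For finite $A\subset\Z^d$, let $\lambda_A(W)$ be the largest eigenvalue of the restriction $(\cA+W)_A$ with zero boundary condition, and $\lambda_\emptyset:=-\infty$. We call a quantity {\it negligible} if it is $O(e^{-\tau(\chi+\gamma)})$ for some $\gamma>0$.

By \eqref{assH}, $\tau^{-1}\log\langle e^{q\tau W(0)}\rangle\to\theta q\log q$ for all $q>0$. The limit is differentiable, and its derivative takes every real value. Chebyshev's inequality and the usual exponential change of measure therefore give
\begin{equation}\label{tail}
\lim_{t\to\infty}\frac1\tau\log\Prob(W(0)>r)=-I(r),\qquad I(r):=\theta e^{r/\theta-1},\quad r\in\R .
\end{equation}

By Jensen's inequality, $\langle U(0)^q\rangle\le e^{q\beta_{cr}t}\langle e^{qtW(0)}\rangle=e^{O(t)}$ for $q\ge1$. So, by the Cauchy-Schwarz inequality, there is $C_0$ such that
\begin{equation}\label{rare}
\langle U(x)^p;\mathcal B\rangle\text{ is negligible, uniformly in $x$, whenever }\Prob(\mathcal B)\le e^{-C_0t}.
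\end{equation}

Let $R:=\lceil t^2\rceil$, and let $U^{far}(x)$ be the contribution to $U(x)$ of the paths with at least $R$ jumps. The same use of Jensen's inequality and a Poisson tail bound give $\langle U^{far}(x)\rangle\le e^{-t^2}$ for large $t$. Hence \eqref{rare} applies to the event
$$
\cF:=\{U^{far}(x)>e^{-t^2/2}\text{ for some }|x|\le2R\}.
$$

The uniqueness theorem enters through the following lemma.

\begin{lem}\label{stable}
For every finite $A$ and $W:A\to\R$,
$$
\Sigma_A(W):=\lambda_A(W)-\sum_{x\in A}I(W(x))\le-\chi .
$$
Put $g:=(I(W)/\theta)^{1/2}$ on $A$ and $g:=0$ elsewhere. For each $\eta'>0$ there is $\delta_0>0$, independent of $A$ and $W$, such that $\Sigma_A(W)\ge-\chi-\delta_0$ implies $\|g(z+\cdot)-w\|\le\eta'$ for some $z\in\Z^d$.
\end{lem}

\begin{proof}
Let $\psi\ge0$ be a normalised principal eigenfunction on $A$. Since $W=\theta+\theta\log g^2$,
$$
\Sigma_A(W)=-\cJ(\psi)-\theta\sum_{A}\Big(\psi^2\log\frac{\psi^2}{g^2}-\psi^2+g^2\Big)\le-\cJ(\psi)-\theta\|\psi-g\|^2 .
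$$
Both assertions now follow from Lemma \ref{compact} and Corollary \ref{tensor}.
\end{proof}

The next estimate controls the factor $e^{\alpha\cdot(y-x)}$ in \eqref{Udef}.

\begin{lem}\label{CT}
For $\gamma,\delta>0$ there is $M'$ with the following property. If $A\subset Q$ are finite and $W\le-M'$ on $Q\setminus A$, then for all $x,y\in Q$ and $t\ge0$,
$$
e^{t(\cA+W)_Q}(x,y)\le e^{2\gamma|A|}\,e^{-\gamma|x-y|}\exp\big\{t\max(\lambda_A(W)+\delta,\,-\chi-1)\big\}.
$$
\end{lem}

\begin{proof}
Give length $0$ to the edges with an endpoint in $A$, and length $1$ to all other edges. Let $f$ be the resulting distance from $x$. Then $f(x)=0$ and $f(y)\ge|x-y|-2|A|$. Split a real function $\psi$ on $Q$ as $\psi_1+\psi_2$, supported in $A$ and $Q\setminus A$. Only edges within $Q\setminus A$ are affected by conjugation with $e^{\gamma f}$, so
$$
\big(\psi,e^{\gamma f}(\cA+W)_Qe^{-\gamma f}\psi\big)\le\lambda_A(W)\|\psi_1\|^2+2C\|\psi_1\|\|\psi_2\|+(C_\gamma-M')\|\psi_2\|^2 .
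$$
Here $C$ depends only on the $\kappa_i$, and $C_\gamma$ also on $\gamma$. For $M'\ge C_\gamma+C^2/\delta+\chi+1$, the right-hand side is at most $\max(\lambda_A(W)+\delta,-\chi-1)\|\psi\|^2$. This bounds the norm of the conjugated semigroup, and hence its entries.
\end{proof}

\section{Proofs for the annealed regime}\label{proofsAnnealed}

The function $w$ is a positive eigenfunction of $\cA+V$ with eigenvalue $\theta-\chi$. Since $V\to-\infty$ at infinity, this is the principal eigenvalue, and it is simple and isolated. Note also that $\sum_xI(V(x))=\theta$.

\begin{lem}\label{lower}
We have $\langle U(0)^p\rangle\ge e^{-\tau(\chi+o(1))}$.
\end{lem}

\begin{proof}
Fix a box $A\ni0$. By \eqref{tail}, the event $\{W>V\text{ on }A\}$ has probability at least $e^{-\tau(\theta+o(1))}$. On it, $U(0)\ge e^{t(\cA+V)_A}(0,0)\ge C_Ae^{t\lambda_A(V)}$ with $C_A>0$. Finally, $\lambda_A(V)\to\theta-\chi$ as $A\uparrow\Z^d$.
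\end{proof}

For large $M$ and small $\eta>0$, choose an integer $K\ge M$ such that $V(x)\le-M-1$ for $|x|>K$. Let $\cG_z$ be the event that
$$
|W(z+x)-V(x)|\le\eta\ \text{ for }|x|\le K,\qquad W(z+x)\le-M\ \text{ for }K<|x|\le3R .
$$
On $\cG_z$, the site $z$ is the only maximum of $W$ within distance $3R$. So for large $t$ the events $\cG_z$, $|z|\le R+K$, are disjoint.

\begin{lem}\label{upper}
We have $\langle U(0)^p\rangle\le e^{-\tau(\chi-o(1))}$. For fixed large $M$ and small $\eta$, the contribution to $\langle U(0)^p\rangle$ from the complement of $\bigcup_{|z|\le R+K}\cG_z$ is negligible.
\end{lem}

\begin{proof}
Fix $\delta>0$ and $\gamma>\bar\alpha$, and take $M'\ge M$ as in Lemma \ref{CT}. Let
$$
A:=\{x:|x|\le5R,\ W(x)>-M'\}.
$$
By \eqref{tail} and \eqref{rare}, we may choose constants $n$ and $M''$ such that, up to a negligible contribution, $|A|\le n$, $W\le M''$ on $A$, and $\cF$ does not occur. Lemma \ref{CT} then gives, for large $t$,
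$$
U(0)\le C\exp\big\{t\max(\lambda_A(W)+\delta,-\chi-1)\big\}.
$$

Cut $(-M',M'']$ into finitely many short intervals. We sum over the polynomially many choices of $A$, and of one interval for each value of $W$ on $A$. By \eqref{tail}, if the intervals are short enough, each choice contributes at most
$$
\exp\{\tau(\Sigma_A(W)+2\delta+o(1))\}+Ce^{-\tau(\chi+1)},
$$
where $W$ is any configuration compatible with it. As $\Sigma_A\le-\chi$ and $\delta$ is arbitrary, the first assertion follows.

Now take $\delta_0$ from Lemma \ref{stable}, for a small $\eta'$, and $\delta:=\delta_0/3$. The configurations with $\Sigma_A(W)<-\chi-\delta_0$ then contribute negligibly. For the others, there is $z$ with $\|g(z+\cdot)-w\|\le\eta'$. Recall that $w=(I(V)/\theta)^{1/2}$. If $\eta'$ is small enough in terms of $M,K,\eta$, it follows that $|W(z+x)-V(x)|\le\eta$ for $|x|\le K$, and that $W\le-M$ at all other sites of the box of radius $5R$.

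If $|z|\le R+K$, then $\cG_z$ occurs. Otherwise $W\le-M$ on the box of radius $R$. In that case $U(0)\le e^{(\beta_{cr}-M)t}+e^{-t^2/2}$, and the contribution is negligible for $M>\beta_{cr}+\chi$.
\end{proof}

Let $Q$ be the box of radius $3R$ around $0$. Let $\lambda:=\lambda_Q(W)$, let $\psi>0$ be the corresponding normalised eigenfunction, and put $m:=\sum_ye^{\alpha\cdot y}\psi(y)$.

\begin{lem}\label{expansion}
The following hold uniformly on $\cG_0$.
\begin{enumerate}
\item[(a)] As $M\to\infty$ and $\eta\to0$, with $t$ large, $\psi\to w$ pointwise.
\item[(b)] For each $\gamma>0$ there is $C_\gamma$ such that $\psi(x)\le C_\gamma e^{-\gamma|x|}$ for all large $M$ and small $\eta$.
\item[(c)] There is $\gamma_0>0$ such that, for fixed large $M$ and small $\eta$, and off $\cF$,
$$
U(x)=e^{t\lambda}\big(m\,e^{-\alpha\cdot x}\psi(x)+O(e^{-\gamma_0t})\big)\qquad\text{uniformly in }|x|\le2R .
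$$
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ In this limit $W\to V$ pointwise, and $W\le\max(V+1,-M)$ on $Q$. Truncations of $w$ show that $\lambda\ge\theta-\chi-o(1)$. Normalised eigenfunctions whose eigenvalues stay bounded below are tight in $\ell^2$, and their limit points are eigenfunctions of $\cA+V$. Since the principal eigenvalue of $\cA+V$ is simple, we get $\lambda\to\theta-\chi$ and $\psi\to w$. For the same reason, the gap between $\lambda$ and the next eigenvalue stays above some constant $g_0>0$.

$(b)$ Outside a box depending only on $\gamma$, the potential $W$ is so negative that the eigenvalue equation gives $\psi(x)\le e^{-\gamma}\max_{y\sim x}\psi(y)$. Iterate this inequality.

$(c)$ Up to an error of at most $U^{far}(x)\le e^{-t^2/2}$, we may restrict the kernel in \eqref{Udef} to $Q$. It remains to bound
$$
\sum_{y\in Q}e^{\bar\alpha|x-y|}\,\big|e^{t(\cA+W)_Q}(x,y)-e^{t\lambda}\psi(x)\psi(y)\big| .
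$$
Choose $\sigma>0$ with $\bar\alpha\sigma\le g_0/2$, and then $\gamma$ with $(\gamma-\bar\alpha)\sigma\ge2$. By the spectral theorem, each term with $|x-y|\le\sigma t$ is at most $e^{t(\lambda-g_0/2)}$. For the other terms we use (b) and Lemma \ref{CT}, with $\delta=1$ and $A=\{|x|\le K\}$. For large $M$, each of them is at most
$$
Ce^{t(\lambda+1)}e^{-(\gamma-\bar\alpha)|x-y|}\le Ce^{t(\lambda-1)}.
$$
There are only polynomially many terms.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{annealed}}]
Lemmas \ref{lower} and \ref{upper} give \eqref{moments}.

Let $\Xi$ be a bounded continuous function of finitely many coordinates of the field in \eqref{limitShape}. Write $\Xi_z$ for its value on $(W(z+x),U(z+x)/U(z))_x$, and $\Xi^*_z$ for its value on $(V(z+x),\varphi(z+x)/\varphi(z))_x$. By Lemma \ref{upper}, translation invariance and \eqref{rare}, up to negligible terms,
$$
\langle U(0)^p\,\Xi_0\rangle=\sum_{|z|\le R+K}\langle U(0)^p\,\Xi_0;\cG_z\rangle=\Big\langle\sum_{|z|\le R+K}U(z)^p\,\Xi_z;\ \cG_0\setminus\cF\Big\rangle .
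$$
Given $\delta>0$, Lemma \ref{expansion} with $\gamma>\bar\alpha$ allows us to fix $M$ and $\eta$ such that, for large $t$ and on $\cG_0\setminus\cF$,
$$
\Big|\,(me^{t\lambda})^{-p}\sum_{|z|\le R+K}U(z)^p\,\Xi_z-\sum_{z\in\Z^d}\varphi(z)^p\,\Xi^*_z\Big|\le\delta .
$$
Here we used that $m\ge\psi(0)$ is bounded away from $0$, and that the error in part (c) is summed over polynomially many sites only.

The same holds with $\Xi$ replaced by $1$, and we divide the two resulting expressions. By Lemma \ref{lower}, the negligible terms do not affect the ratio. As $\delta$ is arbitrary,
$$
\lim_{t\to\infty}\frac{\langle U(0)^p\,\Xi_0\rangle}{\langle U(0)^p\rangle}=\frac{\sum_z\varphi(z)^p\,\Xi^*_z}{\sum_z\varphi(z)^p},
$$
which is \eqref{limitShape}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{correl}}]
By translation invariance we may take $y=0$. The quotient is then the mean of $u(t,x)/u(t,0)$ under $\Prob_{2,t}$. This variable has second moment $1$, so it is uniformly integrable. By Theorem \ref{annealed}, its mean converges to that of $\varphi(Z+x)/\varphi(Z)$, which is $\|\varphi\|^{-2}\sum_z\varphi(z+x)\varphi(z)$.
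\end{proof}

\end{document}
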